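\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathscr{C}_{\mathcal{Q},m}}
\newcommand{\la}{\underline{\lambda}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\GenJF}{\mathsf{GenJF}}
\newcommand{\JF}{\mathsf{JF}}
\newcommand{\NEnd}{\mathsf{NEnd}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Jordan recoverability by counting summands]{Jordan recoverability over
gentle algebras by counting summands}
\author{Claude}
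\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a vertex $m$ of a gentle quiver $\Q$, let $\C$ be the category of direct
sums of indecomposable representations that are nonzero at $m$. B.~Dequ\^ene
determined when an object of $\C$ can be recovered, and when it can be
canonically recovered, from the Jordan forms of its generic nilpotent
endomorphism. We give a short proof of both characterizations. Sufficiency comes
from one dimension count, which bounds the size of an isomorphism class in terms
of the number of indecomposable summands. This count replaces both an induction
on strings and an appeal to the theorem of A.~Garver, R.~Patrias and H.~Thomas on
minuscule vertices. It also reproves that theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\K$ and a finite connected gentle quiver
$\Q=(Q,I)$, in the sense of I.~Assem and A.~Skowro\'nski \cite{AS87}. A nilpotent
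endomorphism of a representation $X$ of $\Q$ has a Jordan type at every vertex.
A.~Garver, R.~Patrias and H.~Thomas \cite{GPT23} showed that this tuple of
partitions is constant on a dense open set of nilpotent endomorphisms. Its generic
value is written $\GenJF(X)$, and it raises the following question.
\begin{center}
\textbf{When does $\GenJF(X)$ determine $X$?}
\end{center}
A subcategory on which $\GenJF$ separates isomorphism classes is \emph{Jordan
recoverable}. To look for an inverse of $\GenJF$, one fixes nilpotent operators
with the prescribed Jordan types and takes a generic representation that commutes
with them. If this always returns $X$, the subcategory is \emph{canonically Jordan
recoverable}.

\begin{example}\label{ex:intro}
The following case appears in the introduction of \cite{GPT23}. On the quiver
$1\to2\leftarrow3$, let $X$ be the sum of the indecomposables with dimension
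vectors $010$, $110$ and $011$. Then $\GenJF(X)=((1),(2,1),(1))$. Fix operators
$N_1,N_2,N_3$ of these types. A representation commuting with them is a pair of
vectors in the plane $\ker N_2$, so these representations form a space of
dimension $4$. Generically the two vectors are independent, and we get $X$ back.

Our proof reaches this conclusion numerically. The centralizer of $(N_1,N_2,N_3)$
has dimension $1+5+1=7$, the representation $X$ has $3$ summands, and $7-3=4$.
\end{example}

For $m\in Q_0$, let $\C$ consist of the direct sums of indecomposables that are
nonzero at $m$. Call $m$ \emph{minuscule} if no indecomposable has dimension
greater than $1$ at $m$. The first general result on these categories is the
following.

\begin{theorem}[\cite{GPT23}]\label{thm:GPT}
Every minuscule vertex $m$ of a Dynkin quiver $Q$ gives a canonically Jordan
recoverable category $\mathscr{C}_{Q,m}$.
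\end{theorem}

B.~Dequ\^ene \cite{D22} settled the gentle case in terms of strings. Call an arrow
$\alpha$ a \emph{shortcut} if there are strings $\rho$ and $\nu$ through $m$,
neither of which uses $\alpha$, such that $\rho$ visits $s(\alpha)$ and $\nu$
visits $t(\alpha)$.

\begin{theorem}[\cite{D22}]\label{thm:main}
The category $\C$ is canonically Jordan recoverable if and only if both of the
following hold.
\begin{itemize}
\item[$(i)$] There is no shortcut.
\item[$(ii)$] The vertex $m$ satisfies $(a)$ or $(b)$:
\begin{itemize}
\item[$(a)$] at most one arrow $\alpha$ leaves $m$, at most one arrow $\beta$
enters $m$, and $\alpha\beta\in I$ when both exist;
\item[$(b)$] no more than one maximal string passes through $m$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{D22}]\label{thm:second}
The category $\C$ is Jordan recoverable if and only if $(ii)$ holds together with
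the following condition.
\begin{itemize}
\item[$(i*)$] No shortcut lies on a string through $m$.
\end{itemize}
\end{theorem}

In \cite{D22}, case $(ii)(a)$ is treated by an induction that splits off the
longest strings. Case $(ii)(b)$ is reduced to Theorem~\ref{thm:GPT} in type $A$,
whose proof in \cite{GPT23} follows Jordan forms through reflection functors. The
type $A$ statement was later extended in \cite{D23}, again by means of reflection
functors.

Here we prove Theorems~\ref{thm:main} and~\ref{thm:second} without using any of
these recoverability results. The main tool is Lemma~\ref{lem:count}. Among the
representations commuting with fixed nilpotent operators, those isomorphic to $Y$
form a set of dimension at most
\[
\dim(\text{centralizer of the operators})
-(\text{number of indecomposable summands of }Y),
\]
and equality holds when the operators have type $\GenJF(Y)$. In type $A$, an object
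of $\C$ has the fewest summands possible for its dimension vector, so it is
generic. We never have to compute its Jordan data. The same formula settles case
$(ii)(a)$.

Counts of this kind are classical. They underlie R.~Steinberg's description of the
Robinson--Schensted correspondence \cite{St88}, its extension to partial flags by
D.~Rosso \cite{R12}, and the finite field version of S.~Karp and H.~Thomas
\cite{KT22}. Pairs formed by a representation and a nilpotent endomorphism are also
counted in the proof of Kac's theorem; see \cite{KR86} and \cite[\S6]{CB93}. To our
knowledge, the method has not been applied to Jordan recoverability before.

Several combinatorial ingredients come from \cite{D22}, and we reprove them. These
are the endomorphism of Lemma~\ref{lem:chain}, which is built there from the order
on strings of \cite{B86,S98}, the idea of Proposition~\ref{prop:noti}, and the pairs
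of representations in Proposition~\ref{prop:nottree}. We obtain those pairs from a
single dichotomy instead of three structural lemmas. The necessity of $(ii)$ becomes
a pigeonhole argument.

\section{Background}

\subsection{Gentle algebras and representations}

We write $s,t$ for source and target, and we compose paths from right to left. The
pair $\Q=(Q,I)$ is \emph{gentle} if the following hold.
\begin{itemize}
\item The ideal $I$ is admissible and is generated by paths of length $2$.
\item At most two arrows enter each vertex, and at most two leave it.
\item For each arrow $\alpha$, at most one path $\alpha\beta$ of length $2$ lies in
$I$ and at most one does not. The same holds for the paths $\gamma\alpha$.
\end{itemize}
All representations are finite-dimensional. We write $\kappa(Y)$ for the number of
indecomposable summands of $Y$, counted with multiplicity.

A \emph{letter} is an arrow, of sign $+1$, or the formal inverse of an arrow, of
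sign $-1$. A \emph{string} is a lazy path, or a walk $\rho=x_k\cdots x_1$ in which no
two consecutive letters form a word $xx^{-1}$, a path in $I$, or the inverse of a
path in $I$. Its \emph{initial substrings} are the $x_i\cdots x_1$ with
$0\leqslant i\leqslant k$. If $k\geqslant1$, we put $\rho'=x_{k-1}\cdots x_1$. A walk
is \emph{self-avoiding} if it visits no vertex twice. A string is \emph{maximal} if
it cannot be lengthened at either end, and maximal strings are counted up to
inversion.

The representation $M(\rho)$ has a basis $b_0,\dots,b_k$, where $b_i$ sits at the
vertex reached after $i$ letters. If $x_i=\alpha$, then $\alpha$ sends $b_{i-1}$ to
$b_i$. If $x_i=\alpha^{-1}$, then $\alpha$ sends $b_i$ to $b_{i-1}$. In all other
cases arrows send basis vectors to zero. We need only the following part of the
classification of indecomposables.

\begin{theorem}[\cite{BR87}]\label{thm:BR}
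Each $M(\rho)$ is indecomposable, and $M(\rho)\cong M(\rho^{-1})$. Any other
indecomposable representation of $\Q$ is a band representation. Its support is then
the vertex set of a non-lazy string that ends where it starts.
\end{theorem}

The next lemma is a form of the sign functions of \cite{BR87}.

\begin{lemma}\label{lem:sides}
The letters starting at a vertex $q$ fall into at most two classes, called the
\emph{sides} of $q$, such that $yx^{-1}$ is a string if and only if $x$ and $y$ lie
on different sides. A side contains at most one letter of each sign.
\end{lemma}

\begin{proof}
For distinct letters $x,y$ starting at $q$, the walk $yx^{-1}$ fails to be a string
exactly when $\{x,y\}=\{\alpha,\beta^{-1}\}$ with $\alpha\beta\in I$. These pairs are
disjoint by gentleness. Take them, and the remaining singletons, as the sides. Among
any three letters starting at $q$, one has sign opposite to the other two, and by
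gentleness it is paired with one of them. So there are at most two sides.
\end{proof}

Thus the letters that can follow a given non-lazy string all lie on one side.
Condition $(ii)(a)$ says precisely that $m$ has at most one side.

\subsection{Jordan recoverability and canonical Jordan recoverability}

Let $\NEnd(X)$ be the variety of nilpotent endomorphisms of $X$. For
$N\in\NEnd(X)$, let $\JF(N)$ be the tuple of Jordan types of the maps $N_q$. Tuples
of partitions are compared vertex by vertex in the dominance order. The following
statement defines $\GenJF$.

\begin{theorem}[{\cite[Section 2.2]{GPT23}}]\label{thm:gen}
For a finite-dimensional module $X$ over a finite-dimensional $\K$-algebra, $\JF$ has
a greatest value $\GenJF(X)$ on $\NEnd(X)$. It takes this value on a dense open
subset.
\end{theorem}

Call $X$ \emph{single-block} if it has a nilpotent endomorphism with exactly one
Jordan block at each vertex of its support. The type of such an endomorphism is
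necessarily $\GenJF(X)$. Hence single-block representations with equal dimension
vectors have equal generic Jordan data.

Given a tuple of partitions $\la=(\lambda^q)$, put $d_q=|\lambda^q|$ and
$V_q=\K^{d_q}$, and fix a nilpotent operator $N_q$ of type $\lambda^q$ on $V_q$. Let
$\rep(\Q,\la)$ be the variety of representations of $\Q$ on the spaces $V_q$ that have
$N=(N_q)$ as an endomorphism. For a quiver without relations, this is a vector space.

\begin{definition}
A subcategory $\mathscr{C}$ is \emph{Jordan recoverable} if any two of its objects
with the same $\GenJF$ are isomorphic. It is \emph{canonically Jordan recoverable} if,
for each $X\in\mathscr{C}$, all points of some dense open subset of
$\rep(\Q,\GenJF(X))$ are isomorphic to $X$.
\end{definition}

The second property implies the first, because two dense open sets meet.

We use three standard geometric facts. Orbits of algebraic groups are locally closed.
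If all fibres of a surjective morphism of varieties have dimension $e$, then the
dimensions of its source and target differ by $e$. The nilpotent $k\times k$ matrices
have codimension $k$ among all $k\times k$ matrices.

\section{Proof of the main results}

Let $T$ be the connected subquiver of $Q$ formed by the vertices and arrows of the
strings through $m$. We regard it as a quiver \emph{without relations}. We begin by
restating $(i)$ and $(i*)$ in terms of $T$. Condition $(3)$ below is the alternative
form of $(i*)$ used in \cite[Section 3]{D22}.

\begin{lemma}\label{lem:tree}
The following are equivalent:
\begin{enumerate}
\item condition $(i*)$ holds;
\item the underlying graph of $T$ is a tree;
\item distinct strings starting at $m$ have distinct endpoints.
\end{enumerate}
Moreover, $(i)$ holds if and only if $T$ is a tree and a full subquiver of $Q$.
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. For each vertex $q$ of $T$, choose a shortest string $\rho_q$ from
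$m$ to $q$. It visits $q$ only at its end. An arrow $\alpha$ of $T$ is not a shortcut,
so it occurs in $\rho_q$ for one of its ends $q$. It must then give the last letter of
$\rho_q$, and $q\neq m$. Thus the connected graph $T$ has fewer edges than vertices, so
it is a tree.

$(2)\Rightarrow(3)$. In a tree, a walk without backtracking is determined by its ends.

$(3)\Rightarrow(1)$. If $\alpha$ is an arrow of $T$, some string $\mu$ starting at $m$
has last letter $\alpha^{\pm1}$. By $(3)$, any string through $m$ and $t(\mu)$ contains
$\mu^{\pm1}$, and so uses $\alpha$. Hence $\alpha$ is not a shortcut.

For the last assertion, note that an arrow outside $T$ is a shortcut exactly when both
of its ends lie in $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We start with sufficiency, and with the dimension count on which it rests.

\begin{lemma}\label{lem:count}
Let $R$ be a finite quiver without oriented cycles, and let $L=\rep(R,\la)$. Let $c$ be
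the dimension of the centralizer of $N$ in $G=\prod_q\mathrm{GL}(V_q)$. For $Y\in L$,
the set $L_Y$ of points of $L$ isomorphic to $Y$ is locally closed, and
\[
\dim L_Y\leqslant c-\kappa(Y),
\]
with equality if $\GenJF(Y)=\la$.
\end{lemma}

\begin{proof}
Let $E$ be the set of nilpotent endomorphisms of $Y$ of type $\la$. Each of $L_Y$ and
$E$ is the intersection of a $G$-orbit with a linear subspace, so both are locally
closed. Consider the closed subset
\[
P=\{g\in G\mid g\cdot Y\in L\}=\{g\in G\mid g^{-1}Ng\in\End(Y)\}.
\]
The map $g\mapsto g\cdot Y$ sends $P$ onto $L_Y$. Its fibres are cosets of $\Aut(Y)$,
which is open in $\End(Y)$. The map $g\mapsto g^{-1}Ng$ sends $P$ onto $E$. Its fibres
are cosets of the centralizer of $N$. Therefore
\begin{equation}\label{eq:count}
\dim L_Y+\dim\End(Y)=\dim P=\dim E+c.
\end{equation}
The quotient of $\End(Y)$ by its radical is $\prod_i\mathrm{Mat}_{k_i}(\K)$, where the
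$k_i$ are the multiplicities of the indecomposable summands of $Y$. An endomorphism is
nilpotent if and only if its image in this quotient is nilpotent. So $\NEnd(Y)$ has
codimension $\sum_ik_i=\kappa(Y)$ in $\End(Y)$, and
\[
\dim E\leqslant\dim\NEnd(Y)=\dim\End(Y)-\kappa(Y).
\]
By Theorem~\ref{thm:gen}, equality holds if $\GenJF(Y)=\la$. Now substitute in
\eqref{eq:count}.
\end{proof}

The next lemma is our supply of single-block representations.

\begin{lemma}\label{lem:chain}
Let $\rho_1,\dots,\rho_k$ be strings starting at $m$, with repetitions allowed. Assume
that the non-lazy ones all begin on the same side of $m$, and that any two of their
initial substrings with the same endpoint are equal. Then $\bigoplus_iM(\rho_i)$ is
single-block.
\end{lemma}

\begin{proof}
List the signs of the letters of $\rho_i$ in the order of travel, followed by zeros. By
Lemma~\ref{lem:sides}, the initial substrings of the $\rho_i$ are determined by their
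signs. Renumber the strings so that the lists decrease weakly in lexicographic order.

Let $\phi_i$ be the longest common initial substring of $\rho_i$ and $\rho_{i+1}$. After
$\phi_i$, the string $\rho_i$ stops or continues with an arrow, while $\rho_{i+1}$ stops
or continues with an inverse letter. Hence there are morphisms
\[
M(\rho_i)\twoheadrightarrow M(\phi_i)\hookrightarrow M(\rho_{i+1})
\]
that match the basis vectors along $\phi_i$. The sum of these composites is a nilpotent
endomorphism of $\bigoplus_iM(\rho_i)$.

The strings $\rho_i$ that visit a given vertex $q$ are those with one particular initial
substring. So they visit $q$ once each, and their indices are consecutive. At $q$, our
endomorphism sends the basis vector of each of them to that of the next. This is a single
Jordan block.
\end{proof}

\begin{prop}\label{prop:dense}
Assume that $T$ is a tree and that $(ii)$ holds. Let $X\in\C$ and $\la=\GenJF(X)$. Then
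$X$ is a representation of $T$ extended by zero, and the points isomorphic to $X$ form a
dense open subset of $L=\rep(T,\la)$.
\end{prop}

\begin{proof}
Strings through $m$ are self-avoiding, since $T$ is a tree. By Theorem~\ref{thm:BR}, $X$
is therefore a sum of representations $M(\rho)$, where each $\rho$ visits $m$ exactly
once. So $X$ is a representation of $T$, with the same endomorphisms as over $\Q$, and
$\kappa(X)=d_m$.

As $X$ has an endomorphism of type $\la$, we may assume that $X\in L$.
Lemma~\ref{lem:count} gives $\dim L_X=c-d_m$. A locally closed subset of full dimension in
a vector space is open and dense. So it remains to prove that
\[
\dim L\leqslant c-d_m.
\]

Suppose that $(ii)(b)$ holds. There are finitely many strings through $m$, so all of them
are contained in the unique maximal one. Thus $T$ has type $A$. Its indecomposables are
the finitely many interval representations, each of dimension at most $1$ at $m$. Hence
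$L$ is a finite union of sets $L_Y$, and every $Y\in L$ has $\kappa(Y)\geqslant d_m$.
Lemma~\ref{lem:count} gives the inequality.

Suppose that $(ii)(a)$ holds. Since $m$ has at most one side, every string through $m$
starts at $m$, up to inversion. By Lemmas~\ref{lem:tree} and~\ref{lem:chain}, $X$ is
single-block. The linear maps intertwining two nilpotent Jordan blocks of sizes $a$ and
$b$ form a space of dimension $\min(a,b)$. So $c=\sum_qd_q$. Assigning to each arrow of
$T$ its end farther from $m$, we get
\[
\dim L=\sum_{\alpha\in T_1}\min(d_{s(\alpha)},d_{t(\alpha)})
\leqslant\sum_{q\neq m}d_q=c-d_m.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:CJR}
If $(i)$ and $(ii)$ hold, then $\C$ is canonically Jordan recoverable.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:tree}, $T$ is a tree and a full subquiver. Keep the notation of
Proposition~\ref{prop:dense}. Every arrow outside $T$ has a zero space at one end, so
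$\rep(\Q,\la)$ is the closed subset of $L$ defined by the relations. It contains the dense
open set $L_X$, and is therefore equal to $L$.
\end{proof}

We turn to necessity.

\begin{prop}\label{prop:noti}
If $(i)$ fails, then $\C$ is not canonically Jordan recoverable.
\end{prop}

\begin{proof}
Let $\alpha$ be a shortcut, with strings $\rho$ and $\nu$ as in the definition. Put
$X=M(\rho)\oplus M(\nu)$ and $\la=\GenJF(X)$. Then $X_\alpha=0$, although $V_{s(\alpha)}$
and $V_{t(\alpha)}$ are nonzero. If $\alpha$ is a loop, then $d_{s(\alpha)}\geqslant2$.

Choose bases in which all the $N_q$ are strictly upper triangular. Let $W_\alpha$ be the
matrix whose only nonzero entry is a $1$ in the top right corner, and let $W$ be zero on
the other arrows. Then $W_\alpha N_{s(\alpha)}=0=N_{t(\alpha)}W_\alpha$. Every path of
length $2$ acts as zero on $W$, even when $\alpha$ is a loop. Hence $W\in\rep(\Q,\la)$. The
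condition $Y_\alpha\neq0$ thus defines a nonempty open subset of $\rep(\Q,\la)$ with no
point isomorphic to $X$.
\end{proof}

\begin{prop}\label{prop:notii}
If $T$ is a tree and $(ii)$ fails, then $\C$ is not Jordan recoverable.
\end{prop}

\begin{proof}
Since $(ii)(a)$ fails, $m$ has two sides. We claim that some string $\phi$ starting at $m$
extends to strings $x\phi$ and $y\phi$, where $x\neq y$ are letters on the same side.
Otherwise, for each side of $m$, the strings beginning on that side would be initial
substrings of a single longest one. Call these two longest strings $\mu$ and $\nu$. Then
$\mu\nu^{-1}$ would be a string containing every string through $m$, up to inversion, and
$(ii)(b)$ would hold.

The strings $x\phi$ and $y\phi$ begin on the same side of $m$. Let $z$ be a letter on the
other side. Put $(\rho_1,\rho_2,\rho_3)=(\phi,x\phi,y\phi)$ and
\[
X^{(i)}=M(\rho_iz^{-1})\oplus\bigoplus_{j\neq i}M(\rho_j)\in\C\qquad(i=1,2,3).
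\]
Since $T$ is a tree, each $X^{(i)}$ has dimension $3$ along $\phi$, dimension $1$ at
$t(x)$, $t(y)$ and $t(z)$, and dimension $0$ elsewhere. These representations are pairwise
non-isomorphic, because their summands supported at $t(z)$ have different supports.

The arrows of $\phi$ act invertibly on $X^{(i)}$, so an endomorphism has the same Jordan
type all along $\phi$. Thus $\GenJF(X^{(i)})$ is determined by its partition at $m$.
Lemma~\ref{lem:chain}, applied to the two strings $\rho_j$ with $j\neq i$, gives a
nilpotent endomorphism that is nonzero at $m$. So this partition is $(3)$ or $(2,1)$. Two
of the three representations therefore have the same $\GenJF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are sufficient by Corollary~\ref{cor:CJR}. Conversely, let $\C$ be
canonically Jordan recoverable. Then $(i)$ holds by Proposition~\ref{prop:noti}, so $T$ is
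a tree. As $\C$ is Jordan recoverable, $(ii)$ holds by Proposition~\ref{prop:notii}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}

Only one further obstruction is needed.

\begin{prop}\label{prop:nottree}
If $T$ is not a tree, then $\C$ is not Jordan recoverable.
\end{prop}

\begin{proof}
It suffices to find single-block representations $X,Y\in\C$ with the same dimension vector,
and an arrow $\delta$ with $X_\delta\neq0$ and $Y_\delta=0$.

\smallskip
\emph{Case 1: two distinct self-avoiding strings starting at $m$ have the same endpoint.}
Choose such strings $\rho$ and $\nu$ of least total length, and let $q$ be their endpoint.
Neither is lazy, and $\rho'$ and $\nu'$ avoid $q$. By minimality, an initial substring of
$\rho'$ and one of $\nu'$ are equal whenever they have the same endpoint. In particular,
$\rho$ and $\nu$ have different last letters. So the arrow $\delta$ of the last letter of
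$\rho$, which is incident to $q$, occurs in neither $\rho'$ nor $\nu$.

If $\rho$ and $\nu$ begin on the same side of $m$, take
\[
X=M(\rho)\oplus M(\nu'),\qquad Y=M(\rho')\oplus M(\nu).
\]
Both are single-block by Lemma~\ref{lem:chain}. If they begin on different sides, they share
only the vertices $m$ and $q$, and we take
\[
X=M(\rho(\nu')^{-1}),\qquad Y=M(\rho'\nu^{-1}).
\]
Both have dimension at most $1$ at every vertex, so they are single-block. In either
situation the dimension vectors agree and $X_\delta\neq0=Y_\delta$.

\smallskip
\emph{Case 2: there is no such pair.}
By Lemma~\ref{lem:tree}, some string starting at $m$ is not self-avoiding. A shortest one has
the form $x\sigma$, where $\sigma$ is self-avoiding and visits $q=t(x)$. Write
$\sigma=\gamma\phi$, where $\phi$ ends at $q$, and let $y$ be the last letter of $\phi$ if
$\phi$ is not lazy. The arrow $\delta$ of $x$ does not occur in $\sigma$. Indeed, it could only
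give the last letter of $\sigma$. That letter is not $x^{-1}$ because $x\sigma$ is a string,
and it is not $x$ because $\sigma$ contains no loop.

We may assume that $\gamma x\gamma\phi$ is a string, and that $x$ and $y$ have opposite signs
when $y$ exists. To see this, distinguish two situations.
\begin{itemize}
\item If $\gamma$ is lazy, then $\delta$ is a loop, and $\delta^2\in I$ by admissibility. So
$x$ and $x^{-1}$ lie on the same side, and we may replace $x$ by $x^{-1}$ if necessary.
\item If $\gamma$ is not lazy, then $x^{-1}\phi$ is a self-avoiding walk, different from
$\sigma$ and with the same endpoint. As we are in Case 2, it is not a string. So $y$ exists,
and the distinct letters $x^{-1}$ and $y^{-1}$ lie on the same side of $q$. They therefore have
opposite signs, and $\gamma x$ is a string because $\gamma y$ is.
\end{itemize}
Now take
\[
X=M(\gamma x\gamma\phi)\oplus M(\phi'),\qquad Y=M(\sigma)\oplus M(\sigma),
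\]
omitting $M(\phi')$ if $\phi$ is lazy. Both have dimension $2$ along $\sigma$ and $0$ elsewhere.
We have $X_\delta\neq0=Y_\delta$, and $Y$ is single-block by Lemma~\ref{lem:chain}.

It remains to treat $X$. Suppose first that $x$ is an inverse letter. In the first summand, give
the name $v$ to the basis vectors along the first passage through $\gamma$, including its ends,
and the name $u$ to all the others. In the second summand, give the name $v$ to all basis
vectors. If $x$ is an arrow, exchange the two names. Each vertex of $\sigma$ now has a basis
$u,v$. Let $J$ be the map $u\mapsto v\mapsto0$. Then $\delta$ and the arrow of $y$ act by $J$,
the other arrows of $\sigma$ act by the identity, and all remaining arrows act by zero. So
placing $J$ at every vertex of $\sigma$ defines an endomorphism, and $X$ is single-block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By Lemma~\ref{lem:tree}, $(i*)$ means that $T$ is a tree. The conditions are thus necessary by
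Propositions~\ref{prop:nottree} and~\ref{prop:notii}. Conversely, assume that they hold, and let
$X,Y\in\C$ have the same generic Jordan data $\la$. By Proposition~\ref{prop:dense}, $L_X$ and
$L_Y$ are dense open subsets of $\rep(T,\la)$. They meet, so $X\cong Y$.
\end{proof}

\section{To go further}

\begin{itemize}
\item \textit{Which other representations does the count recover?}
\end{itemize}
The argument for $(ii)(b)$ used only finiteness and the minimality of $\kappa(X)$.

\begin{cor}\label{cor:dynkin}
Let $Q$ be a Dynkin quiver, and let $X$ minimize $\kappa$ among the representations of its
dimension vector. Then the points isomorphic to $X$ form a dense open subset of
$L=\rep(Q,\GenJF(X))$.
\end{cor}

\begin{proof}
By Gabriel's theorem, $L$ is a finite union of sets $L_Y$. By Lemma~\ref{lem:count}, each of
them satisfies $\dim L_Y\leqslant c-\kappa(Y)\leqslant c-\kappa(X)=\dim L_X$.
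\end{proof}

If $m$ is minuscule, then $\kappa(Y)\geqslant\dim Y_m$ for all $Y$, with equality on
$\mathscr{C}_{Q,m}$. So Corollary~\ref{cor:dynkin} proves Theorem~\ref{thm:GPT} in every Dynkin
type.

In type $A$, the decomposition into interval representations gives
\[
\kappa(Y)=\sum_q\dim Y_q-\sum_\alpha\operatorname{rank}Y_\alpha .
\]
Call two intervals \emph{adjacent} if one begins just after the other ends. If no two intervals
occurring in $X$ are adjacent, then each $X_\alpha$ is injective or surjective, so $\kappa(X)$ is
minimal. Hence a subcategory with no two adjacent intervals is canonically Jordan recoverable. This
is the harder direction of the main theorem of \cite{D23}, which was conjectured in \cite{D22}.

\begin{itemize}
\item \textit{What remains outside its reach?}
\end{itemize}
The count shows that $\GenJF$ can be inverted, but it does not compute $\GenJF$. We do not reprove
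the description by reverse plane partitions given in \cite{GPT23}. Also, the proof of
Lemma~\ref{lem:count} remains valid for quivers with relations, but $\rep(\Q,\la)$ may then be
reducible. To treat other subcategories over gentle or string algebras in this way, one would need to
understand its irreducible components.

\end{document}
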